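\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RS}{\mathtt{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Submodular Maximization with Prescribed Marginals\\ or Linear Costs via Poisson Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The concave closure of a set function is the largest expected value of a random set with given marginals. For non-negative submodular functions and marginals of at most $p$, Chekuri and Livanos showed that independent sampling obtains a $(1-p)(1-1/e)$ fraction of it, showed that this fraction cannot be improved beyond $1-e^{-(1-p)}$, and asked for the right bound. We prove that the right bound is $1-e^{-(1-p)}$. We then determine how much is gained by correlating the elements. As $\eps=1-p$ tends to $0$, the best ratio achievable with polynomially many value queries is $(2+o(1))/\log_2(1/\eps)$. This is exponentially better than independent sampling, and no queries are needed to obtain it. Both guarantees rest on a bound of Buchbinder and Feldman for DR-submodular functions, which we use to compare product distributions with unions of a Poisson number of samples. Our analysis also leads to an answer for the problem of maximizing the sum of a non-negative submodular function and an arbitrary linear function. If the linear part must be matched in full, then the best coefficient for the submodular part is $\Theta(1/\log n)$. It was open whether a constant coefficient is possible.
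\end{abstract}

\section{Introduction}

Many algorithms first decide on the probability with which each element should be used, and only then construct a random set having these marginals. When the objective is a submodular function $f\colon 2^\cN\to\mathbb{R}_{\ge0}$, the value of this set depends on how its elements are correlated.\footnote{Formal definitions appear in Section~\ref{sec:prelim}.} The best distribution with marginals $x$ has the value $f^+(x)$, where $f^+$ is the \emph{concave closure} of $f$. Independent sampling has the value $F(x)$, where $F$ is the \emph{multilinear extension}. The worst ratio between the two is known as the \emph{correlation gap}~\cite{ADSY}. For monotone functions it is $1-1/e$~\cite{CCPV,ADSY}, a fact that is widely used in rounding, stochastic optimization and mechanism design.

Non-monotone functions are less well understood. Rubinstein and Singla~\cite{RS} obtained a constant ratio by allowing the marginals to be lowered. Aggarwal and Du~\cite{AD} recently showed that the best ratio for product distributions whose marginals are lowered independently of $f$ is $2\sqrt3-3$. If the marginals must be kept, then the correlation gap depends on the largest marginal $p$. Chekuri and Livanos~\cite{CL} placed it between $(1-p)(1-1/e)$ and $1-e^{-(1-p)}$, and posed its exact value as an open problem. Both bounds vanish as $p\to1$. This does not exclude an efficient algorithm that achieves a constant ratio by correlating the elements, and we are not aware of any earlier result deciding whether one exists.

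Replacing the constraints on the marginals with prices leads to \emph{regularized} submodular maximization. Here the goal is to maximize $f+\ell$ for a linear function $\ell$ with coefficients of arbitrary signs. An algorithm is an \emph{$(\alpha,\beta)$-approximation} if its output $X$ obeys
\[
 \E[f(X)+\ell(X)]\ \ge\ \max_{S\subseteq\cN}\ [\alpha f(S)+\beta\ell(S)].
\]
For monotone $f$, Sviridenko et al.~\cite{SVW} essentially obtained $(1-1/e,1)$-approximation, and faster algorithms followed~\cite{Fel}. For non-monotone $f$, a constant $\alpha$ is possible with $\beta=1$ when all the coefficients of $\ell$ have the same sign~\cite{LYG,Qi}. The general case was first studied by Bodek and Feldman~\cite{BoF}, who obtained roughly $\alpha=\beta(1-\beta)/(1+\beta)$. Qi~\cite{Qi} improved this tradeoff, but his $\alpha$ also vanishes linearly as $\beta\to1$. He further ruled out $(0.408,1)$-approximation. These works leave open whether any constant $\alpha>0$ is possible with $\beta=1$.

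\subsection{Our Contribution}

Our first result solves the problem of Chekuri and Livanos. It matches the upper bound in~\cite[Theorem~1.1]{CL} for every $p$.

\begin{theorem}\label{thm:gap}
For every non-negative submodular function $f$, value $p\in[0,1]$ and vector $x\in[0,p]^\cN$,
\[
 F(x)\ \ge\ \bigl(1-e^{-(1-p)}\bigr)\cdot f^+(x).
\]
\end{theorem}

For $p=1-\eps$, this ratio is about $\eps$. A mixture of product distributions does exponentially better.

\begin{theorem}\label{thm:marg}
There is a polynomial time algorithm that, given $\eps\in(0,1/2]$ and $x\in[0,1-\eps]^\cN$, outputs a random set $X$ with marginals $x$ such that every non-negative submodular function $f$ obeys
\[
 \E[f(X)]\ \ge\ \frac{2}{\log_2(1/\eps)+96}\cdot f^+(x).
\]
\end{theorem}

A variant of the argument applies when the marginals are not known in advance. Let $n=|\cN|$.

\begin{theorem}\label{thm:reg}
For every $\beta\in(0,1]$, there is a polynomial time $(\alpha,\beta)$-approximation algorithm for regularized submodular maximization with
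\[
 \alpha=\frac{0.64-o(1)}{\log_2(1/\eps)},\qquad\text{where }\eps=\max\{1-\beta,\,1/n\}
\]
and the $o(1)$ term vanishes as $\eps\to0$.
\end{theorem}

A single construction shows that the logarithm is necessary in both problems.

\begin{theorem}\label{thm:hard}
For every $\zeta>0$, there is $\eps_0>0$ such that the following holds for all $\eps\le\eps_0$ and $n\ge1/\eps$. Let $\alpha=(2+\zeta)/\log_2(1/\eps)$. On ground sets of size $n$, each of the following tasks requires more than $\exp(n\eps\ln^3(1/\eps)/36)$ value queries, even for randomized algorithms.
\begin{enumerate}
\item[(a)] Given $x\in[0,1-\eps]^\cN$, output a set $X$ with marginals $x$ and $\E[f(X)]\ge\alpha f^+(x)$.
\item[(b)] Obtain $(\alpha,\beta)$-approximation for a given $\beta\in[1-\eps,1]$.
\end{enumerate}
\end{theorem}

This number of queries is exponential in $n$ for fixed $\eps$, and is always at least $\exp(\ln^3n/36)$. Thus, Theorem~\ref{thm:marg} is asymptotically optimal, including its leading constant. Theorem~\ref{thm:reg} is optimal up to a constant factor, which we do not determine.

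\begin{corollary}
The best $\alpha$ for which $(\alpha,1)$-approximation is possible with polynomially many queries is $\Theta(1/\log n)$. For constant $\beta<1$, the best $\alpha$ is $\Theta\bigl(1/\log\frac1{1-\beta}\bigr)$ as $\beta\to1$.
\end{corollary}

\subsection{Techniques and Paper Structure}

Analyses of non-monotone functions usually bound the harm done by a fractional solution using only its largest coordinate~\cite{FNS,BFNS}. To obtain $0.401$-approximation under down-closed constraints, Buchbinder and Feldman~\cite{BF} proved a finer bound, which keeps track of all the directions from which the solution was built. We take these directions to be samples from the distribution defining $f^+(x)$. Their bound then says that a product distribution is at least as good as the union of a Poisson number of samples. Poisson processes were already used for the monotone correlation gap~\cite{CCPV}. What we need from~\cite{BF} is that the comparison holds without monotonicity and from any starting point. Theorem~\ref{thm:gap} follows by choosing the starting point so that the process ends exactly at $x$ (Section~\ref{ssc:gap}).

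Independent sampling fails when value is created by adding rare elements and, at the same time, removing common ones. Our algorithms (Section~\ref{sec:alg}) therefore pick a scale $\rho$ with probability of order $1/\rho^2$, and make both kinds of deviation about $\rho$ times more likely. For the analysis, we apply the bound of~\cite{BF} to additions and to removals separately. This yields two independent Poisson processes, and a function $\psi(s,t)$ of their running times. The benefit of correlating additions with removals turns out to be at most the integral of the mixed derivative of $\psi$ along \emph{any} monotone path. Averaging over suitably distributed rays gives the constant of Theorem~\ref{thm:marg} (Section~\ref{ssc:poisson}).

In the regularized problem there is no known distribution to sample from. We replace the rays with a staircase, and obtain an inequality whose error term is linear in the optimal solution (Section~\ref{ssc:stairs}). Online gradient ascent makes this term small on average. This way of using a linear error term is due to Pedramfar and Aggarwal~\cite{PA}, and it underlies the recent algorithms of~\cite{AL,AD}. Finally, Section~\ref{sec:hard} proves Theorem~\ref{thm:hard} by hiding a random partition, as in~\cite{FMV,Von}. Our hard function is hidden explicitly, which keeps the ground set small.

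\section{Preliminaries}\label{sec:prelim}

\paragraph{Vector operations:} Inequalities and exponentials of vectors are coordinate-wise. We write $\one_S$ for the characteristic vector of $S$, $x\odot y$ for the coordinate-wise product, and $x\oplus y=\one-(\one-x)\odot(\one-y)$. The random set $\RS(x)$ contains each element $u$ independently with probability $x_u$. A random set $X$ has \emph{marginals} $x$ if $\Pr[u\in X]=x_u$ for all $u$.

\paragraph{The objective function:} A function $f$ is \emph{submodular} if $f(X+u)+f(X+v)\ge f(X+u+v)+f(X)$ for every set $X$ and distinct $u,v\notin X$. Algorithms access $f$ through value queries. We let $F(x)=\E[f(\RS(x))]$, and let $f^+(x)$ be the maximum of $\E[f(X)]$ over random sets $X$ with marginals $x$. If $f$ is submodular, then $F$ is \emph{DR-submodular}, which means that its gradient is antitone. In particular, $F$ is concave along non-negative directions.

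\paragraph{Flips:} Given a partition of $\cN$ into two \emph{sides} $A$ and $B$, the \emph{flip} of $f$ is $g(Z)=f(Z\sd B)$. Thus, $Z$ lists the elements of $A$ that are added to $B$ and the elements of $B$ that are removed from it. For $S\subseteq A$ and $T\subseteq B$, we write $g(S,T)=g(S\cup T)$. The multilinear extension of $g$ is denoted by $G$.

\begin{lemma}\label{lem:flip}
The function $f$ is submodular if and only if $g$ is submodular in each side when the other side is fixed, and
\begin{equation}\label{eq:cross}
 g(S',T')-g(S,T')\ \ge\ g(S',T)-g(S,T)\qquad\text{for all }S\subseteq S'\subseteq A,\ T\subseteq T'\subseteq B.
\end{equation}
It suffices to check~\eqref{eq:cross} when $|S'\setminus S|=|T'\setminus T|=1$.
\end{lemma}
\begin{proof}
The inequality defining submodularity is preserved by flipping both or neither of $u,v$, and it is reversed by flipping exactly one of them. The general case of~\eqref{eq:cross} is a sum of single element cases.
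\end{proof}

By averaging over coupled random sets, $G$ is DR-submodular in the coordinates of each side, and it obeys the analog of~\eqref{eq:cross} for vectors.

\subsection{Previous Components}

\begin{lemma}[{\cite[Lemma~4.1]{BF}}]\label{lem:BF}
Let $F\colon[0,1]^\cN\to\mathbb{R}_{\ge0}$ be differentiable and DR-submodular. For every $t\ge0$, integrable $x\colon[0,t]\to[0,1]^\cN$ and $a\in[0,1]^\cN$,
\[
 F\Bigl(\one-a\odot e^{-\int_0^tx(\tau)d\tau}\Bigr)\ge e^{-t}\Bigl[F(\one-a)+\sum_{i\ge1}\frac1{i!}\int_{[0,t]^i}F\bigl((\one-a)\oplus x(\tau_1)\oplus\dots\oplus x(\tau_i)\bigr)\,d\tau\Bigr].
\]
\end{lemma}

\begin{corollary}\label{cor:poisson}
Let $f$ be non-negative and submodular, and let $\mathcal D$ be a distribution over sets with marginals $x$. Let $U_t$ be the union of $\mathrm{Poisson}(t)$ many independent samples from $\mathcal D$. Then, for every $z\in[0,1]^\cN$,
\[
 F\bigl(z\oplus(\one-e^{-tx})\bigr)\ \ge\ \E[F(z\oplus\one_{U_t})].
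\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:BF} with $a=\one-z$, letting $x(\tau)$ equal $\one_S$ on a $\mathcal D(S)$ fraction of $[0,t]$. The $i$-th integral is $t^i$ times the expectation given that there are $i$ samples.
\end{proof}

\begin{lemma}[{\cite[Lemma~2.2]{BFNS}}]\label{lem:harm}
If $f$ is non-negative and submodular, and each element is missing from a random set $R$ with probability at least $\pi$, then $\E[f(S\cup R)]\ge\pi f(S)$ for every fixed set $S$. The elements of $R$ need not be independent.
\end{lemma}

\begin{lemma}[\cite{FMV}]\label{lem:quarter}
If $f$ is non-negative and submodular, then a uniformly random set has an expected value of at least $\frac14\max_Sf(S)$.
\end{lemma}

\begin{lemma}[\cite{Zin}]\label{lem:oga}
Let $r^1,\dots,r^h\in[-\Gamma,\Gamma]^\cN$. Let $d^1=\mathbf0$, and obtain $d^{i+1}$ by clipping each coordinate of $d^i+r^i/(\Gamma\sqrt h)$ to $[0,1]$. Then $\frac1h\sum_{i=1}^h\ip{r^i}{o-d^i}\le n\Gamma/\sqrt h$ for every $o\in[0,1]^\cN$.
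\end{lemma}

\section{Our Algorithms}\label{sec:alg}

Each algorithm is based on one bound for the flip $g$ of a non-negative submodular function. We state the two bounds here and prove them in Section~\ref{sec:bounds}.

For the first bound, fix $d\in[0,1]^\cN$ and $\eps\in(0,1/2]$, and let $\kappa=1/(2\ln2)<0.73$. Let $y(s,t)$ be the vector that equals $1-e^{-sd_u}$ for $u\in A$ and $1-e^{-td_u}$ for $u\in B$. For $t=\infty$, all the coordinates of $B$ are $1$. Let $\mu$ be the measure on pairs $(s,t)$ that consists of
\begin{itemize}
\item density $\kappa/\rho^2$ on the pairs $(\rho,\rho)$ with $1\le\rho\le2/\eps$, and
\item atoms of mass $3\eps$, $13$ and $8$ at $(2/\eps,\infty)$, $(1,1)$ and $(0,0)$, respectively.
\end{itemize}

\begin{theorem}\label{thm:two}
Every random set $O$ with marginals $d$ obeys $\E[g(O)]\le\int G(y(s,t))\,d\mu$.
\end{theorem}

For the second bound, fix $\eta\in(0,1/2]$ and an even $m\ge2$. Let $s_j=4^{j-1}\eta$ for $0\le j\le m$, and let $\lambda_j=5/s_j$. We say that $A$ \emph{leads} at odd $j$ and $B$ leads at even $j$, and that the other side \emph{trails}. The \emph{staircase} of $d$ is the sequence $y^1,\dots,y^m$ defined by
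\[
 y^j_u=\begin{cases}\min\{1,s_jd_u\}&\text{if the side of $u$ leads at $j$},\\ \min\{1,s_{j-1}d_u\}&\text{otherwise},\end{cases}
\]
except that $y^m_u=1$ for all $u\in B$. Each side leads $m/2$ times and trails $m/2$ times. Hence,
\begin{equation}\label{eq:budget}
 \sum_{j=1}^m\lambda_j\le\frac7\eta\qquad\text{and}\qquad\sum_{j=1}^m\lambda_jy^j\le\frac{25m}8\cdot d+\frac5{s_m}\cdot\one_B.
\end{equation}

\begin{theorem}\label{thm:stairs}
For every $d\in[0,1]^\cN$, there is a vector $q(d)$ such that every set $O\subseteq\cN$ obeys
\[
 (1-2\eta)\,g(O)\ \le\ \sum_{j=1}^m\lambda_jG(y^j)+\ip{q(d)}{\one_O-d}.
\]
Moreover, $O(mn)$ queries suffice to get an unbiased estimate of $q(d)$ whose coordinates have absolute value at most $m\cdot\max_Zg(Z)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:marg}}

The total mass $|\mu|$ of $\mu$ is at most $0.73+1.5+13+8\le24$. Let $\Lambda=\frac12\log_2(1/\eps)+48$, so that $|\mu|/\Lambda\le1/2$.\footnote{Since the marginals have to be exact, Algorithm~1 is stated with exact arithmetic and sampling over the reals, including the one-dimensional integrals that define $\bar y$.}

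\medskip\noindent\textbf{Algorithm 1:} \texttt{Prescribed Marginals}$(x,\eps)$
\begin{enumerate}\itemsep0pt
\item Let $B=\{u: x_u>1/2\}$, $A=\cN\setminus B$ and $d_u=\min\{x_u,1-x_u\}$.
\item Let $\bar y=\Lambda^{-1}\int y(s,t)\,d\mu$.
\item With probability $|\mu|/\Lambda$, draw $(s,t)$ from $\mu/|\mu|$ and set $y=y(s,t)$. Otherwise, set $y=(d-\bar y)/(1-|\mu|/\Lambda)$.
\item Return $\RS(y)\sd B$.
\end{enumerate}

We first check that the algorithm is well defined. Note that $1-e^{-\rho d_u}\le\rho d_u$, and that $\eps\le d_u$ for $u\in B$. The atom at $(2/\eps,\infty)$ therefore contributes at most $6d_u$ to each coordinate of the integral, and
\[
 \int y(s,t)\,d\mu\ \le\ \bigl(\kappa\ln(2/\eps)+6+13\bigr)\,d\ \le\ \Lambda d.
\]
Hence, $\mathbf0\le\bar y\le d$, and the second option for $y$ lies between $\mathbf0$ and $2d\le\one$. By construction $\E[y]=d$, so the output has marginals $x$.

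Let $S$ be a random set attaining $f^+(x)$. Then $O=S\sd B$ has marginals $d$. Since $g$ is non-negative, Theorem~\ref{thm:two} shows that the expected value of the output is at least
\[
 \Lambda^{-1}\int G(y(s,t))\,d\mu\ \ge\ \Lambda^{-1}\,\E[g(O)]\ =\ \Lambda^{-1}f^+(x).\eqno\square
\]

\subsection{Proof of Theorem~\ref{thm:reg}}

Let $B$ be the set of elements with a positive coefficient in $\ell$, let $A=\cN\setminus B$, and let $c_u$ be the absolute value of the coefficient of $u$. Writing $c(Z)=\sum_{u\in Z}c_u$, we have
\begin{equation}\label{eq:shift}
 \ell(Z\sd B)=c(B)-c(Z).
\end{equation}
Set $\eta=1/(2+\sqrt{\log_2(1/\eps)})$, and let $m\ge2$ be the smallest even integer with $s_m\ge1/\eps$. Define
\[
 \Lambda_0=\frac{25m}8,\qquad\Lambda=\Lambda_0+\frac7\eta,\qquad\alpha_0=\frac{1-2\eta}\Lambda.
\]
Since $m=(\frac12+o(1))\log_2(1/\eps)$, we have $\alpha_0=(0.64-o(1))/\log_2(1/\eps)$. Also, $\Lambda\ge\Lambda_0+14$, and hence $\alpha_0\le1/14$. The parameter $\gamma$ below is a guess for the largest cost paid by an optimal solution.

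\medskip\noindent\textbf{Algorithm 2:} \texttt{Regularized Maximization}$(f,\ell,\beta)$
\begin{enumerate}\itemsep0pt
\item Record $\varnothing$ as a candidate.
\item For every $\gamma\in\{c_u:u\in\cN\}$, restrict $g$ to subsets of $\cN_\gamma=\{u:c_u\le\gamma\}$, and do the following.
\begin{enumerate}\itemsep0pt
\item Record a uniformly random subset of $\cN_\gamma$.
\item If $\gamma>0$, perform $h=(12mn^2)^2$ steps of the update of Lemma~\ref{lem:oga} with $\Gamma=12mn\gamma$. In step $i$, record a sample of $\RS(y^j)$ for every point $y^j$ in the staircase of $d^i$, and use $r^i=\hat q-\Lambda_0c$, where $\hat q$ is the estimate of $q(d^i)$.
\end{enumerate}
\item Return $Z\sd B$ for the candidate $Z$ maximizing $g(Z)-c(Z)$.
\end{enumerate}

The algorithm runs in polynomial time. Let $V$ be the expected value of $g(Z)-c(Z)$ for the chosen candidate.

\begin{lemma}\label{lem:V}
For every $O\subseteq\cN$, \ $V\ge\alpha_0g(O)-c(O)-(1-\beta)c(B)$.
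\end{lemma}
\begin{proof}
If $O=\varnothing$, then the first candidate suffices. Otherwise, let $\gamma=\max_{u\in O}c_u\le c(O)$, and let $g^*$ be the maximum of $g$ over subsets of $\cN_\gamma$. If $g^*\ge8n\gamma$, then Lemma~\ref{lem:quarter}, applied to $X\mapsto f(X\cup(B\setminus\cN_\gamma))$, gives $V\ge g^*/4-n\gamma\ge g^*/8\ge\alpha_0g(O)$.

Assume now that $g^*<8n\gamma$. Then $\gamma>0$, and each coordinate of $r^i$ has absolute value at most $8mn\gamma+\Lambda_0\gamma\le\Gamma$. By Theorem~\ref{thm:stairs} and~\eqref{eq:budget}, the staircase of $d^i$ obeys
\[
 \sum_j\lambda_j\bigl[G(y^j)-\ip c{y^j}\bigr]\ \ge\ (1-2\eta)g(O)-\Lambda_0c(O)-5\eps\,c(B\cap\cN_\gamma)-\ip{q(d^i)-\Lambda_0c}{\one_O-d^i}.
\]
The expectation of the left hand side is at most $\Lambda V$, because $\sum_j\lambda_j\le\Lambda$ and $V\ge g(\varnothing)\ge0$. Given $d^i$, the vector $r^i$ is an unbiased estimate of $q(d^i)-\Lambda_0c$. Thus, by Lemma~\ref{lem:oga}, the expected average over $i$ of the last inner product is at most $n\Gamma/\sqrt h=\gamma$. Finally, $\eps\,c(B\cap\cN_\gamma)\le(1-\beta)c(B)+\gamma$, both when $\eps=1-\beta$ and when $\eps=1/n$. Altogether,
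\[
 \Lambda V\ \ge\ (1-2\eta)g(O)-(\Lambda_0+6)\,c(O)-5(1-\beta)c(B).
\]
The lemma follows since $\Lambda\ge\Lambda_0+6$.
\end{proof}

Fix $S\subseteq\cN$, and let $O=S\sd B$. By~\eqref{eq:shift}, the expected value of $f+\ell$ at the output is $V+c(B)$. Since $V\ge0$, Lemma~\ref{lem:V} gives
\[
 V+c(B)\ \ge\ \beta V+c(B)\ \ge\ \beta\alpha_0g(O)+\beta\,(c(B)-c(O))\ =\ \beta\alpha_0f(S)+\beta\ell(S).
\]
This proves the theorem, because $\beta\ge1-\eps$.\hfill$\square$

\section{New Bounds for Submodular Functions}\label{sec:bounds}

This section proves Theorems~\ref{thm:gap}, \ref{thm:two} and~\ref{thm:stairs}, in this order.

\subsection{A Bound for Independent Sampling}\label{ssc:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\mathcal D$ attain $f^+(x)$, and define $z_u=1-(1-x_u)e^{x_u}$. Then $z\in[0,1]^\cN$ and $z\oplus(\one-e^{-x})=x$. Let $S_1,S_2,\dots$ be independent samples from $\mathcal D$, and let $C$ be a $\mathrm{Poisson}(1)$ variable conditioned on being positive. We apply Corollary~\ref{cor:poisson} with $t=1$, and drop the non-negative term in which there are no samples. This gives
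\[
 F(x)\ \ge\ (1-1/e)\cdot\E[f(S_1\cup R)],\qquad\text{where }R=\RS(z)\cup S_2\cup\dots\cup S_C.
\]
The set $R$ is independent of $S_1$, and every element $u$ obeys
\[
 (1-1/e)\Pr[u\notin R]=(1-x_u)e^{x_u}\sum_{i\ge1}\frac{e^{-1}}{i!}(1-x_u)^{i-1}=e^{x_u-1}\bigl(e^{1-x_u}-1\bigr)=1-e^{-(1-x_u)}.
\]
This is at least $1-e^{-(1-p)}$. Applying Lemma~\ref{lem:harm} for each value of $S_1$ yields $F(x)\ge(1-e^{-(1-p)})\,\E[f(S_1)]$.
\end{proof}

\subsection{A Bound Designed for Known Marginals}\label{ssc:poisson}

We now prove Theorem~\ref{thm:two}. Let $P=O\cap A$ and $Q=O\cap B$. Consider two Poisson processes of rate $1$, independent of each other and of $O$. Each arrival of the first process brings a fresh copy of $P$, and each arrival of the second brings a fresh copy of $Q$. Let $U_s$ be the union of the copies of $P$ up to time $s$, and let $V_t$ be the union of the copies of $Q$ up to time $t$. We set $V_\infty=B$, and define
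\[
 \psi(s,t)=\E[g(U_s,V_t)].
\]

\begin{lemma}\label{lem:dom}
$G(y(s,t))\ge\psi(s,t)$.
\end{lemma}
\begin{proof}
Fix the coordinates of $B$, and apply Corollary~\ref{cor:poisson} with $z=\mathbf0$ to side $A$. If $t<\infty$, then fix $U_s$ and apply the corollary again to side $B$. Both applications are valid by Lemma~\ref{lem:flip}.
\end{proof}

The rest of the proof bounds $\E[g(O)]$ in terms of $\psi$. We use two measures of the interaction between the sides:
\begin{align*}
 I(s,t)&=\psi(s,t)-\psi(s,0)-\psi(0,t)+\psi(0,0),\\
 J(s,t)&=\E\bigl[g(U_s\cup P,V_t\cup Q)-g(U_s\cup P,V_t)-g(U_s,V_t\cup Q)+g(U_s,V_t)\bigr].
\end{align*}
Only $J$ depends on the correlation between $P$ and $Q$. By~\eqref{eq:cross}, $I$ is non-negative and non-decreasing in each argument. The sets $U_s$ and $V_t$ form finite Markov chains, so all these functions are smooth for finite arguments. We denote partial derivatives by subscripts. A Poisson process gains one sample at rate $1$, and therefore
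\[
 \psi_s=\E[g(U_s\cup P,V_t)-g(U_s,V_t)]\qquad\text{and}\qquad\psi_t=\E[g(U_s,V_t\cup Q)-g(U_s,V_t)].
\]

\begin{lemma}\label{lem:path}
For finite $s$ and $t$, we have $J_s\ge-\psi_{st}$, \ $J_t\ge-\psi_{st}$ and $J(s,t)\le I_s(s,\infty)$.
\end{lemma}
\begin{proof}
The sum $J+\psi_s$ equals $\E[g(U_s\cup P,V_t\cup Q)-g(U_s,V_t\cup Q)]$. By~\eqref{eq:cross}, it is non-decreasing in $t$, which is the second inequality. The first one is symmetric. Again by~\eqref{eq:cross}, the same sum is at most $\psi_s(s,\infty)$, and $\psi_s(s,t)\ge\psi_s(s,0)$. Hence, $J(s,t)\le\psi_s(s,\infty)-\psi_s(s,0)=I_s(s,\infty)$.
\end{proof}

Let $\phi(\rho)=I(\rho,\rho)$. We need the following estimate near the origin.

\begin{lemma}\label{lem:small}
For $\rho\in[0,1]$, \ $\phi(\rho)\le e^2\rho^2\phi(1)$.
\end{lemma}
\begin{proof}
Condition on the numbers $i$ and $j$ of arrivals in the two processes. The conditional expectation of $g(U,V)-g(U,\varnothing)-g(\varnothing,V)+g(\varnothing,\varnothing)$ is non-negative, does not depend on $\rho$, and is zero if $i=0$ or $j=0$. For $i\ge1$, we have $\Pr[\mathrm{Poisson}(\rho)=i]\le\rho/i!=e\rho\cdot\Pr[\mathrm{Poisson}(1)=i]$, and the same holds for $j$.
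\end{proof}

\begin{lemma}\label{lem:rays}
$\displaystyle J(0,0)\le\kappa\int_0^{2/\eps}\frac{\phi(\rho)}{\rho^2}\,d\rho+3\eps\,I(2/\eps,\infty)$.
\end{lemma}
\begin{proof}
Draw $\theta\in[0,1]$ with density $1/((1+\theta)\ln2)$. By a fair coin, follow either the ray $\rho\mapsto(\rho,\theta\rho)$ or the ray $\rho\mapsto(\theta\rho,\rho)$. By Lemma~\ref{lem:path}, the derivative of $J$ along the ray is at least $-(1+\theta)\psi_{st}$. Its expectation at $\rho$ is therefore at least
\[
 -\kappa\int_0^1\bigl[\psi_{st}(\rho,\theta\rho)+\psi_{st}(\theta\rho,\rho)\bigr]\,d\theta\ =\ -\kappa\cdot\frac{\phi'(\rho)}\rho,
\]
where the equality holds since $\phi(\rho)$ is the integral of $\psi_{st}$ over $[0,\rho]^2$.

Stop at $\rho=M$, where $M$ is uniform in $[1/\eps,2/\eps]$ and independent of the ray, and let $(s^*,t^*)$ be the point reached. Integrating by parts, with no boundary term at $0$ by Lemma~\ref{lem:small}, gives
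\[
 J(0,0)\ \le\ \E[J(s^*,t^*)]+\kappa\,\E\Bigl[\frac{\phi(M)}M+\int_0^M\frac{\phi(\rho)}{\rho^2}\,d\rho\Bigr].
\]
The monotonicity of $I$ implies $\kappa\phi(M)/M\le\eps I(2/\eps,\infty)$. The variable $s^*$ is either $M$ or $\theta M$, so it lies in $[0,2/\eps]$ and has density at most $\eps/\ln2\le2\eps$. Since $I_s(\cdot,\infty)\ge0$, Lemma~\ref{lem:path} gives
\[
 \E[J(s^*,t^*)]\ \le\ 2\eps\int_0^{2/\eps}I_s(s,\infty)\,ds\ =\ 2\eps\,I(2/\eps,\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
At time $1$, each of the arrival counts $(1,0)$ and $(0,1)$ has probability $e^{-2}$. Together with the non-negativity of $g$, this gives
\[
 \E[g(O)]\ \le\ J(0,0)+\E[g(P,\varnothing)+g(\varnothing,Q)]\ \le\ J(0,0)+e^2\psi(1,1).
\]
We now apply Lemma~\ref{lem:rays}, bound the integral over $[0,1]$ by Lemma~\ref{lem:small}, and use $I(s,t)\le\psi(s,t)+\psi(0,0)$. The result is
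\[
 \E[g(O)]\le\kappa\int_1^{2/\eps}\frac{\psi(\rho,\rho)}{\rho^2}\,d\rho+3\eps\,\psi(2/\eps,\infty)+(1+\kappa)e^2\,\psi(1,1)+(\kappa e^2+\kappa+3\eps)\,\psi(0,0).
\]
The last two coefficients are at most $13$ and $8$, respectively. Hence, $\E[g(O)]\le\int\psi\,d\mu$, and Lemma~\ref{lem:dom} completes the proof.
\end{proof}

\subsection{A Bound Designed for Optimization}\label{ssc:stairs}

We now prove Theorem~\ref{thm:stairs}. Let $o=\one_O$. Denote by $G_j^{\mathrm{all}}$ the value $G(y^j\oplus o)$. Denote by $G_j^{\mathrm{lead}}$ and $G_j^{\mathrm{trail}}$ the corresponding values when $O$ is replaced by its part in the side that leads or trails at $j$, respectively. The next lemma plays the role of Lemma~\ref{lem:path}.

\begin{lemma}\label{lem:zigzag}
$\displaystyle(1-2\eta)g(O)\le\sum_{j=1}^mG_j^{\mathrm{trail}}-\sum_{j=2}^mG_j^{\mathrm{lead}}$.
\end{lemma}
\begin{proof}
Between $y^j$ and $y^{j+1}$, the side that leads at $j$ is unchanged, while the other side grows and takes the lead. By~\eqref{eq:cross}, this can only increase the marginal value of the part of $O$ in the unchanged side. In other words,
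\[
 G_j^{\mathrm{all}}-G_j^{\mathrm{trail}}\ \le\ G_{j+1}^{\mathrm{all}}-G_{j+1}^{\mathrm{lead}}.
\]
Add up these inequalities for $1\le j<m$. We have $G_m^{\mathrm{all}}=G_m^{\mathrm{trail}}$, because $B$ leads at $m$ and $y^m$ equals $1$ on $B$. Thus, the right hand side of the lemma is at least $G_1^{\mathrm{all}}$. Since $y^1\le\eta\one$, applying Lemma~\ref{lem:harm} to each side in turn gives $G_1^{\mathrm{all}}\ge(1-\eta)^2g(O)\ge(1-2\eta)g(O)$.
\end{proof}

It remains to bound the terms of Lemma~\ref{lem:zigzag} by linear functions of $o$. Let $R_j=\RS(y^j)$. Define a vector $q_j^+$, supported on the trailing side, by
\[
 (q_j^+)_u=\E[g(R_j+u)-g(R_j)]=(1-y^j_u)\,\partial_uG(y^j).
\]
Order the leading side as $u_1,u_2,\dots$ by non-increasing $d_u$. Define $q_j^-$, supported on this side, by
\[
 (q_j^-)_{u_i}=\E\bigl[g(R_j\cup\{u_1,\dots,u_i\})-g(R_j\cup\{u_1,\dots,u_{i-1}\})\bigr].
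\]
This is the usual greedy vector of a submodular function.

\begin{lemma}\label{lem:linear}
For every $1\le j\le m$,
\begin{align*}
 G_j^{\mathrm{trail}}&\le G(y^j)+\ip{q_j^+}o,&\ip{q_j^+}d&\le G(y^j)/s_{j-1},\\
 G_j^{\mathrm{lead}}&\ge G(y^j)+\ip{q_j^-}o,&\ip{q_j^-}d&\ge-G(y^j)/s_j.
\end{align*}
\end{lemma}
\begin{proof}
The two inequalities on the left follow from submodularity within one side, by adding the elements of $O$ one at a time (in the above order, for the leading side).

Let $z$ equal $s_{j-1}d\odot(\one-y^j)$ on the trailing side and $0$ elsewhere. Then $\mathbf0\le z\le y^j$. By concavity along $z$,
\[
 s_{j-1}\ip{q_j^+}d=\ip{\nabla G(y^j)}z\le G(y^j)-G(y^j-z)\le G(y^j).
\]
Next, let $L_\tau$ be the set of elements $u$ of the leading side with $d_u>\tau$. Each $L_\tau$ is a prefix of the order, and so
\[
 \ip{q_j^-}d=\int_0^1\bigl[G(y^j\oplus\one_{L_\tau})-G(y^j)\bigr]\,d\tau.
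\]
The integrand is always at least $-G(y^j)$. It vanishes for $\tau\ge1/s_j$, because then $y^j$ equals $1$ on $L_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stairs}]
Let $q(d)=\sum_{j=1}^mq_j^+-\sum_{j=2}^mq_j^-$. By Lemmata~\ref{lem:zigzag} and~\ref{lem:linear},
\[
 (1-2\eta)g(O)\le G(y^1)+\ip{q(d)}o\le G(y^1)+\sum_{j=1}^m\frac{G(y^j)}{s_{j-1}}+\sum_{j=2}^m\frac{G(y^j)}{s_j}+\ip{q(d)}{o-d}.
\]
The claimed inequality follows since $1\le1/s_1$ and $1/s_{j-1}+1/s_j=\lambda_j$. To estimate $q(d)$, use one sample of each set $R_j$. Each coordinate of the estimate is then a sum of at most $m$ differences of values of $g$.
\end{proof}

\section{Inapproximability}\label{sec:hard}

In this section, we prove Theorem~\ref{thm:hard}. We assume that $\eps$ is small enough, and $o(1)$ refers to $\eps\to0$. Let
\[
 k=\Bigl\lfloor\frac1{\eps\ln^5(1/\eps)}\Bigr\rfloor,\qquad r=\Bigl\lfloor\frac n{2k}\Bigr\rfloor,\qquad\delta=\frac1{\ln^2k},\qquad K=\frac{\delta k}2.
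\]
Then $\ln K=(1-o(1))\ln(1/\eps)$ and $\delta r\ge n\eps\ln^3(1/\eps)/3$. Let $A$ and $B$ have $kr$ elements each. The remaining elements have no effect on $f$, get $0$ in both $x$ and $\ell$, and are ignored below.

Partition the sides, uniformly and independently at random, into groups $A_1,\dots,A_k$ and $B_1,\dots,B_k$ of size $r$. For a set $Z$, let $a_i=|Z\cap A_i|/r$ and $b_i=|Z\cap B_i|/r$. Let $a=\sum_ia_i$ and $b=\sum_ib_i$. These two sums do not depend on the partitions.

\subsection{The Hard Function}

We use two auxiliary functions. The first is
\[
 w(s,t)=s+t-(s-\delta)(t-\delta)+\max\{\delta-s,0\}\cdot\max\{\delta-t,0\}\qquad(s,t\in[0,1]).
\]
It is symmetric and equals $s+t$ on $[0,\delta]^2$. Its derivative in $s$ is $1-\max\{t-\delta,0\}$ for $s<\delta$, and $1-(t-\delta)$ for $s>\delta$. This derivative lies in $[0,1+\delta]$, is non-decreasing in $s$, and is non-increasing in $t$. It is at least $1$ when $t=0$. Consequently, $W=\sum_iw(a_i,b_i)$ obeys
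\begin{equation}\label{eq:W}
 \max\{a,b\}\ \le\ W\ \le\ (1+\delta)(a+b).
\end{equation}
The second function is $\Pi(t)=t\ln(eK/t)$ for $0\le t\le K$, and $\Pi(t)=K$ for $t\ge K$. It is concave and non-decreasing, with $\Pi(0)=0$. Moreover, $\omega=-\Pi''$ equals $1/t$ on $(0,K)$ and $0$ beyond $K$, so $\omega$ is non-increasing. We will use the identity
\[
 D(t;\xi,\xi'):=\Pi(t+\xi)+\Pi(t+\xi')-\Pi(t)-\Pi(t+\xi+\xi')=\int_0^\xi\!\!\int_0^{\xi'}\omega(t+s+s')\,ds'\,ds.
\]
Define
\[
 g(Z)=(1+\delta)^2[\Pi(a)+\Pi(b)]-\Pi(W),\qquad\bar g(Z)=(1+\delta)^2[\Pi(a)+\Pi(b)]-\Pi(a+b),
\]
and let $f(X)=g(X\sd B)$. Note that $\bar g$ is non-negative and does not depend on the partitions.

\begin{lemma}\label{lem:valid}
The function $f$ is submodular and takes values in $[0,k]$.
\end{lemma}
\begin{proof}
By~\eqref{eq:W} and concavity, $\Pi(W)\le(1+\delta)[\Pi(a)+\Pi(b)]$, so $g\ge0$. Also, $g\le8K\le k$.

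We verify the conditions of Lemma~\ref{lem:flip}. Fix $Z$ and distinct $u,v\notin Z$. Let $\xi,\xi'\in[0,(1+\delta)/r]$ be the increases in $W$ caused by adding only $u$ or only $v$, and let $W'$ be the value after adding both.

Suppose that $u\in A$ and $v\in B$. The derivative of $w$ in one argument is non-increasing in the other, so $W'\le W+\xi+\xi'$. Hence, $\Pi(W')+\Pi(W)\le\Pi(W+\xi)+\Pi(W+\xi')$, which is~\eqref{eq:cross}.

Suppose now that $u,v\in A$; the case of $B$ is symmetric. Since $w$ is convex in each argument, $W'\ge W+\xi+\xi'$. Thus,
\[
 g(Z+u)+g(Z+v)-g(Z)-g(Z+u+v)\ \ge\ (1+\delta)^2D\bigl(a;\tfrac1r,\tfrac1r\bigr)-D(W;\xi,\xi').
\]
The right hand side is non-negative, because
\[
 D(W;\xi,\xi')\le D\bigl(W;\tfrac{1+\delta}r,\tfrac{1+\delta}r\bigr)\le(1+\delta)^2D\bigl(W;\tfrac1r,\tfrac1r\bigr)\le(1+\delta)^2D\bigl(a;\tfrac1r,\tfrac1r\bigr).
\]
These three steps use, in order, $\omega\ge0$, a rescaling of the integral together with the monotonicity of $\omega$, and $W\ge a$.
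\end{proof}

Let $\sigma=\ln2+3\delta\ln K=\ln2+o(1)$.

\begin{lemma}\label{lem:values}
For every $i$, \ $g(A_i\cup B_i)\ge1+\ln K$. For every $Z$, \ $\bar g(Z)\le\sigma(a+b)+6\delta$.
\end{lemma}
\begin{proof}
For $A_i\cup B_i$, we have $a=b=1$ and $W=w(1,1)\le1+2\delta$. Hence, $\Pi(W)\le(1+2\delta)\Pi(1)$, and $g(A_i\cup B_i)\ge\Pi(1)=1+\ln K$. For the second claim,
\[
 D(0;a,b)\le\int_0^a\!\!\int_0^b\frac{ds'\,ds}{s+s'}=(a+b)\ln(a+b)-a\ln a-b\ln b\le(a+b)\ln2.
\]
Additionally, $\bar g(Z)\le D(0;a,b)+3\delta[\Pi(a)+\Pi(b)]$, and the tangent at $1$ gives $\Pi(t)\le1+t\ln K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

\begin{lemma}\label{lem:hide}
If an algorithm makes at most $e^{\delta r/12}$ queries to $f$ and outputs $Z\sd B$, then $\E[g(Z)-\sigma(a+b)]\le7\delta$. The expectation is over both the algorithm and the partitions.
\end{lemma}
\begin{proof}
Consider first a fixed set $Z$. If $\max\{a,b\}\ge K$, then~\eqref{eq:W} gives $\Pi(W)=K=\Pi(a+b)$, and so $g(Z)=\bar g(Z)$. Otherwise, each of $ra_i$ and $rb_i$ is hypergeometric with mean at most $rK/k=\delta r/2$. By the Chernoff bound, which is valid for sampling without replacement~\cite{Hoe}, it exceeds $\delta r$ with probability at most $e^{-\delta r/6}$. If none of these $2k$ variables does so, then $W=a+b$. In both cases, $\Pr[g(Z)\ne\bar g(Z)]\le2ke^{-\delta r/6}$.

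Now fix the random bits of the algorithm, and answer its queries according to $\bar g$, stopping it if it exceeds its query bound. Its queries and output are then independent of the partitions. With probability at least $1-4ke^{-\delta r/12}$, the functions $g$ and $\bar g$ agree on all of them. In this event, the execution on $g$ is the same, and its output obeys $g(Z)=\bar g(Z)$. The complementary event contributes at most $4k^2e^{-\delta r/12}$ to $\E[g(Z)]$. This is at most $\delta$, since $\delta r\ge\ln^3(1/\eps)/3$. Lemma~\ref{lem:values} completes the proof.
\end{proof}

Lemma~\ref{lem:hide} applies to every algorithm within the query bound of Theorem~\ref{thm:hard}.

For part~(a), let $x$ equal $1/k$ on $A$ and $1-1/k\le1-\eps$ on $B$. For a uniformly random $i$, the set $(A_i\cup B_i)\sd B$ has marginals $x$. Thus, $f^+(x)\ge1+\ln K$ for all partitions. An output with marginals $x$ has $\E[a+b]=2$. An algorithm with ratio $\alpha$ must therefore obey
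\[
 \alpha(1+\ln K)\ \le\ 2\sigma+7\delta.
\]

For part~(b), give $\ell$ the coefficient $-\sigma/r$ on $A$ and $\sigma/r$ on $B$. Then $\ell(Z\sd B)=\sigma k-\sigma(a+b)$, so the expected value of $f+\ell$ at the output is at most $\sigma k+7\delta$. Comparing with the set $(A_1\cup B_1)\sd B$ shows that an $(\alpha,\beta)$-approximation must obey $\alpha(1+\ln K)+\beta\sigma(k-2)\le\sigma k+7\delta$. Since $1-\beta\le\eps$, this implies
\[
 \alpha(1+\ln K)\ \le\ 2\sigma+\sigma\eps k+7\delta.
\]

In both parts, the right hand side is $2\ln2+o(1)$. Hence, $\alpha\le(2+o(1))/\log_2(1/\eps)$, which contradicts $\alpha=(2+\zeta)/\log_2(1/\eps)$ once $\eps$ is small enough.\hfill$\square$

\section{Concluding Remarks}

We have found the exact correlation gap of non-negative submodular functions for every bound $p$ on the marginals, and the asymptotically optimal ratio of algorithms that may correlate the elements. We have also shown that matching an arbitrary linear term in full costs a logarithmic factor in the submodular term.

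Two gaps remain. First, the leading constant for regularized maximization is only known to lie between $0.64$ and $2$. The proof of Theorem~\ref{thm:two} uses exact formulas for the derivatives of $\psi$, whereas Lemma~\ref{lem:linear} has to settle for bounds that are linear in the unknown optimum. We do not know whether some of this loss is inherent. Second, Theorem~\ref{thm:marg} is tight only as $p\to1$, and the best ratio for a fixed $p$ is open. It would also be interesting to obtain the logarithmic hardness for explicitly represented functions.

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{AD} V.~Aggarwal and D.~Du. A $(2\sqrt3-3)$-approximation for online and offline non-monotone DR-submodular maximization. arXiv:2610.21072, 2026.
\bibitem{AL} V.~Aggarwal and Y.~Lu. Geometry-dependent online and offline approximation for non-monotone DR-submodular maximization. arXiv:2610.00545, 2026.
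\bibitem{ADSY} S.~Agrawal, Y.~Ding, A.~Saberi and Y.~Ye. Correlation robust stochastic optimization. In \emph{SODA}, 2010.
\bibitem{BoF} K.~Bodek and M.~Feldman. Maximizing sums of non-monotone submodular and linear functions: Understanding the unconstrained case. In \emph{ESA}, 2022.
\bibitem{BF} N.~Buchbinder and M.~Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. In \emph{STOC}, 2024. Numbering follows the arXiv version.
\bibitem{BFNS} N.~Buchbinder, M.~Feldman, J.~Naor and R.~Schwartz. Submodular maximization with cardinality constraints. In \emph{SODA}, 2014.
\bibitem{CCPV} G.~C\u{a}linescu, C.~Chekuri, M.~P\'al and J.~Vondr\'ak. Maximizing a submodular set function subject to a matroid constraint. In \emph{IPCO}, 2007.
\bibitem{CL} C.~Chekuri and V.~Livanos. On submodular prophet inequalities and correlation gap. \emph{Theoretical Computer Science}, 1019:114814, 2024. Numbering follows arXiv:2107.03662.
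\bibitem{FMV} U.~Feige, V.~Mirrokni and J.~Vondr\'ak. Maximizing non-monotone submodular functions. \emph{SIAM Journal on Computing}, 40(4), 2011.
\bibitem{Fel} M.~Feldman. Guess free maximization of submodular and linear sums. \emph{Algorithmica}, 83, 2021.
\bibitem{FNS} M.~Feldman, J.~Naor and R.~Schwartz. A unified continuous greedy algorithm for submodular maximization. In \emph{FOCS}, 2011.
\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 1963.
\bibitem{LYG} C.~Lu, W.~Yang and S.~Gao. Regularized non-monotone submodular maximization. arXiv preprint, 2021.
\bibitem{PA} M.~Pedramfar and V.~Aggarwal. From linear to linearizable optimization: A novel framework with applications to stationary and non-stationary DR-submodular optimization. In \emph{NeurIPS}, 2024.
\bibitem{Qi} B.~Qi. On maximizing sums of non-monotone submodular and linear functions. In \emph{ISAAC}, 2022.
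\bibitem{RS} A.~Rubinstein and S.~Singla. Combinatorial prophet inequalities. In \emph{SODA}, 2017.
\bibitem{SVW} M.~Sviridenko, J.~Vondr\'ak and J.~Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Mathematics of Operations Research}, 42(4), 2017.
\bibitem{Von} J.~Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM Journal on Computing}, 42(1), 2013.
\bibitem{Zin} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\end{document}
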